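\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\loc}{{\rm loc}}
\newcommand{\weak}{{\rm weak}}
\newcommand{\strong}{{\rm str}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title[Unique continuation via the Poisson kernel]{Schr\"odinger operators and unique continuation. A short proof via the Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kinzebulatov and Shartser on weak and strong unique continuation for the inequality $|\Delta u|\leq |Vu|$, for their full classes of potentials and solutions and in every dimension $d\geq3$. Both properties follow from one weighted $L^2$ Carleman inequality, which we derive from the explicit formula for the Poisson kernel of the ball. The argument needs neither the estimates of Jerison--Kenig and Sawyer nor their analytic family of truncated Riesz potentials.
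\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^d$, $d\geq3$, be open and connected. We consider functions $u\in L^1_{\loc}(\Omega)$ whose distributional Laplacian lies in $L^1_{\loc}(\Omega)$ and satisfies
\begin{equation}
\label{diffineq}
|\Delta u|\leq |V||u| \quad\text{a.e. in }\Omega.
\end{equation}
Inequality (\ref{diffineq}) has the \textit{weak} unique continuation (WUC) property in a space $Y$ if no solution $u\in Y$, $u\not\equiv0$, vanishes on a nonempty open set. It has the \textit{strong} unique continuation (SUC) property in $Y$ if no such solution vanishes to infinite order at a point $x_0\in\Omega$, in the sense that
\begin{equation*}
\int_{|x-x_0|<r}|u|^2dx=O(r^n)\quad\text{as } r\to0,\quad\text{for every } n\in\mathbb N.
\end{equation*}

We write $B(x_0,\rho)$ for an open ball, $\mathbf 1_S$ for the indicator of a set $S$, $H^{m,q}$ for the Sobolev spaces, and $H^m:=H^{m,2}$. The symbol $\|\cdot\|$ denotes the norm of a function in $L^2$ or of an operator on $L^2$. The notation $X\lesssim Y$ means $X\leq CY$ with $C$ depending only on $d$. Put
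\begin{equation*}
\nu:=\frac{d-2}{2},\qquad p:=\frac{d-1}{2},\qquad
[W]:=\bigl\||W|^{\frac p2}(-\Delta)^{-p}|W|^{\frac p2}\bigr\|^{\frac1p}.
\end{equation*}
Here $(-\Delta)^{-p}$ is the Riesz potential, whose kernel is a positive multiple of $|x-y|^{-1}$.

The subject goes back to T.~Carleman \cite{Carl}. D.~Jerison and C.~Kenig \cite{JK} proved the SUC property for $V\in L^{d/2}_{\loc}$, and E.M.~Stein \cite{Ste} for $V$ locally small in $L^{d/2,\infty}$. E.T.~Sawyer \cite{Saw} treated the Kato class for $d=3$, and Morrey classes were studied in \cite{CS,RV,W}. D.~Kinzebulatov and L.~Shartser \cite{KiSh} introduced the class
\begin{equation*}
\mathcal F^d_{\beta,\loc}:=\Bigl\{V\in L^p_{\loc}(\Omega):\ \sup_K\,\limsup_{\rho\to0}\,\sup_{x_0\in K}\,[\mathbf 1_{B(x_0,\rho)\cap K}V]^p\leq\beta\Bigr\},
\end{equation*}
where $K$ runs over the compact subsets of $\Omega$. For small $\beta$ they proved the WUC and SUC properties, respectively, in the spaces
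\begin{gather*}
Y_V^{\weak}:=\bigl\{u\in L^1_{\loc}(\Omega):\ \Delta u\in L^1_{\loc}(\Omega),\ |V|^{\frac12}u\in L^2_{\loc}(\Omega)\bigr\},\\
Y_V^{\strong}:=Y_V^{\weak}\cap H^{1,\frac{2d}{d+2}}_{\loc}(\Omega).
\end{gather*}

The purpose of this article is to give a simpler proof of their result. In logarithmic polar coordinates the Carleman inequality with weight $|x|^{-\lambda}$ is a bound for an explicit multiplier. Up to a harmless elliptic term, this multiplier is an integral of Poisson operators of the ball, taken at the complex radii $e^{-1/\lambda+i\phi}$, $0<\phi<2\pi$. We cut the integral dyadically in $|\sin\phi|$. Each piece has an obvious $L^2$ bound, since Poisson operators are contractions. Taking absolute values under the integral also bounds its kernel by a multiple of $|x-y|^{-1}$, the kernel in the definition of $[W]$. The Heinz--Kato inequality combines the two bounds into a convergent geometric series.

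\section{Main Results}

Both theorems below are due to Kinzebulatov and Shartser \cite[Theorems 1 and 2]{KiSh}, except that they state the second one in $Y_V^{\strong}$ only.

\begin{theorem}
\label{mainthm}
There is $\beta=\beta(d)\in(0,1)$ such that, for every $V\in\mathcal F^d_{\beta,\loc}$, inequality (\ref{diffineq}) has the WUC property in $Y_V^{\weak}$.
\end{theorem}

\begin{theorem}
\label{mainthm2}
For the same $\beta$ and $V$, inequality (\ref{diffineq}) has the SUC property in $Y_V^{\weak}$, and in particular in $Y_V^{\strong}$.
\end{theorem}

In this form Theorem \ref{mainthm2} contains Theorem \ref{mainthm}, so one proof suffices. It is given in Section \ref{mainsect}. The distinction between the two spaces disappears because, as we shall see, solutions in $Y_V^{\weak}$ automatically belong to $H^1_{\loc}$.

\section{Historical context}

1) The proof in \cite{KiSh} follows the method of \cite{JK,Ste}. It subtracts Taylor polynomials from Riesz kernels of complex order and applies Stein's interpolation theorem to three analytic families built from the remainders. The main work lies in two boundary estimates, which must be uniform in the degree of the polynomial. One is the Jerison--Kenig $L^2$ estimate for imaginary order \cite[Lemma 2.3]{JK}. The other is an extension to complex order of Sawyer's pointwise estimate \cite[Lemma 1]{Saw}. The weak and strong properties are then proved separately. None of these steps occurs below. The only interpolation left is the Heinz--Kato inequality, applied to one fixed operator at a time.

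\vspace*{2mm}

2) Logarithmic polar coordinates and spherical harmonics are classical in this subject. D.~Jerison \cite{J} combined them with Sogge's bounds for spectral projections to reprove the Carleman inequality of \cite{JK}; see \cite{CT,MZ} for recent versions. These arguments give estimates in Lebesgue spaces. We use the same coordinates, but no bounds for spectral projections. Our integral over $\phi$ is a variant of the familiar representation of resolvents by the wave group, used on the sphere by S.~Huang and C.D.~Sogge \cite{HS}. The damping by $e^{-1/\lambda}$ lets us work with an exact kernel, without a parametrix or oscillatory integral estimates.

\vspace*{2mm}

3) Weighted $L^2$ Carleman inequalities for Morrey potentials appear in the work of S.~Chanillo and E.T.~Sawyer \cite{CS}, A.~Ruiz and L.~Vega \cite{RV} and T.~Wolff \cite{W}. The last two papers also decompose the operator and estimate the pieces, and are the closest to ours in spirit. For $d\geq4$ Wolff reaches Morrey exponents below $\frac{d-1}{2}$; that result is neither used nor reproved here. The device of balancing an $L^2$ bound against a pointwise bound on dyadic pieces is that of P.~Tomas \cite{T}. The passage from the Carleman inequality to unique continuation is standard.

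\section{Proofs of Theorems \ref{mainthm} and \ref{mainthm2}}
\label{mainsect}

We first recall two classical facts and fix some notation.

\vspace*{2mm}

\textit{The Heinz--Kato inequality} (see \cite[Theorem 1]{K}). Let $A_1,A_2\geq0$ be self-adjoint operators and $T$ a bounded operator in a Hilbert space. Suppose that $T$ maps $\dom A_1$ into $\dom A_2$ and $\|A_2Tf\|\leq M\|A_1f\|$ on $\dom A_1$. Then, for $0<\gamma\leq1$, $T$ maps $\dom A_1^\gamma$ into $\dom A_2^\gamma$ and
\begin{equation}
\label{HK}
\|A_2^\gamma Tf\|\leq \|T\|^{1-\gamma}M^\gamma\|A_1^\gamma f\|.
\end{equation}
For example, let $W\geq0$ and $[W]<\infty$. The identity $\|ZZ^*\|=\|Z\|^2$ gives
\begin{equation}
\label{trace}
[W]^p=\sup_{\|f\|=1}\int W^p\,\bigl|(-\Delta)^{-\frac p2}f\bigr|^2dx.
\end{equation}
So (\ref{HK}) applies with $T=1$, $A_1=(-\Delta)^{p/2}$, $A_2=W^{p/2}$, $M=[W]^{p/2}$ and $\gamma=1/p$. As was observed in \cite{KiSh}, this yields
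\begin{equation}
\label{form}
\|W^{\frac12}f\|^2\leq[W]\,\|\nabla f\|^2,\qquad f\in H^1(\mathbb R^d).
\end{equation}

\textit{The Poisson kernel} (see \cite[Ch.~IV, \S2]{SW}). Let $\theta\in[0,\pi]$ denote the angle between $\omega,\omega'\in S^{d-1}$. For $0\leq w<1$, the operator on $L^2(S^{d-1})$ which multiplies spherical harmonics of degree $k$ by $w^k$ has the kernel
\begin{equation}
\label{poisson}
P_w(\theta)=\frac{1}{|S^{d-1}|}\,\frac{1-w^2}{(1-we^{i\theta})^{d/2}(1-we^{-i\theta})^{d/2}}.
\end{equation}
By analyticity in $w$, the same is true for all complex $w$ with $|w|<1$.

\vspace*{2mm}

Write $x=e^t\omega$, where $(t,\omega)$ lies in the cylinder $\mathcal C:=\mathbb R\times S^{d-1}$ with measure $dt\,d\omega$. The map $f\mapsto|x|^{d/2}f$ is unitary from $L^2(\mathbb R^d)$ to $L^2(\mathcal C)$. For $y=e^{t'}\omega'$ we have
\begin{equation}
\label{dist}
|x-y|=(|x||y|)^{\frac12}D(t-t',\theta),\qquad D(t,\theta):=2\Bigl(\sinh^2\frac t2+\sin^2\frac\theta2\Bigr)^{\frac12}.
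\end{equation}
The polar form of the Laplacian gives, for real $\lambda$,
\begin{equation}
\label{conj}
-\Delta\bigl(|x|^{\lambda-\nu}v\bigr)=|x|^{\lambda-\nu-2}L_\lambda v,\qquad L_\lambda:=\nu^2-\Delta_{S^{d-1}}-(\partial_t+\lambda)^2.
\end{equation}
On spherical harmonics of degree $k$ the operator $\nu^2-\Delta_{S^{d-1}}$ equals $a^2$, where $a:=k+\nu$. The \textit{multiplier with symbol} $m(a,\xi)$ is the operator which multiplies the degree $k$ component of $\hat v(\xi,\cdot):=\int e^{-it\xi}v(t,\cdot)\,dt$ by $m(a,\xi)$. By Plancherel's theorem its norm is at most $\sup|m|$. The symbol of $L_0$ is $a^2+\xi^2\geq\nu^2$, and we give $H^n(\mathcal C)$, $n\in\mathbb Z$, the norm $\|L_0^{n/2}v\|$.

From now on
\begin{equation*}
\lambda\in\{p,\,p+1,\,p+2,\dots\},\qquad\varepsilon:=1/\lambda\leq1.
\end{equation*}
Then $a-\lambda\in\mathbb Z+\frac12$, so $L_\lambda$ is inverted by the multiplier $G$ with symbol
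\begin{equation}
\label{symbol}
m(a,\xi):=\frac{1}{(a-\lambda-i\xi)(a+\lambda+i\xi)},\qquad |m(a,\xi)|\leq\frac{1+2\lambda}{a^2+\xi^2}.
\end{equation}

\subsection{The Carleman inequality and unique continuation}
The theorems follow from Proposition \ref{carleman}, which in turn follows from Lemma \ref{split}.

\begin{proposition}
\label{carleman}
There is a constant $C_0=C_0(d)\geq1$ with the following property. Let $0\leq W\in L^p_{\loc}(\mathbb R^d)$ and $[W]<\infty$. If $|x|^{-\lambda-1}u$ and $|x|^{-\lambda}g$ belong to $L^2(\mathbb R^d)$, and $-\Delta u=W^{\frac12}g$ as distributions in $\mathbb R^d\setminus\{0\}$, then
\begin{equation*}
\bigl\||x|^{-\lambda}W^{\frac12}u\bigr\|\leq C_0[W]\,\bigl\||x|^{-\lambda}g\bigr\|.
\end{equation*}
\end{proposition}

\begin{lemma}
\label{split}
We can write $G$ as a finite sum $R+\sum_{j\geq0}T_j$, where $R$ is a multiplier whose symbol has modulus $\lesssim(a^2+\xi^2)^{-1}$, and $T_j$ is an integral operator with kernel $T_j(t-t',\theta)$ such that
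\begin{equation*}
\|T_j\|\lesssim2^j\varepsilon^2,\qquad|T_j(t,\theta)|\lesssim\frac{2^{-j\nu}\varepsilon^{3-d}}{D(t,\theta)}.
\end{equation*}
\end{lemma}

The proof of the lemma is given in Section \ref{lemsect}.

\begin{proof}[Proof of Proposition \ref{carleman}]
Put $U:=|x|^2W$. By (\ref{dist}), the definition of $[W]$ transferred to the cylinder gives
\begin{equation}
\label{hyp}
\bigl\|U^{\frac p2}\,\mathcal I\,U^{\frac p2}\bigr\|\lesssim[W]^p,\quad\text{where $\mathcal I$ has kernel }1/D(t-t',\theta).
\end{equation}
Next, (\ref{form}) applied to $|x|^{-\nu}v$, together with (\ref{conj}), gives $\|U^{1/2}v\|^2\leq[W]\langle L_0v,v\rangle$ for $v\in C_0^\infty(\mathcal C)$. Hence multiplication by $U^{1/2}$ maps $H^1(\mathcal C)$ to $L^2(\mathcal C)$ and, by duality, $L^2(\mathcal C)$ to $H^{-1}(\mathcal C)$, with norm at most $[W]^{1/2}$. Both $G$ and $R$ map $H^{-1}(\mathcal C)$ boundedly to $H^1(\mathcal C)$, the latter with norm $\lesssim1$. Thus $U^{1/2}GU^{1/2}$ is a bounded operator, and
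\begin{equation}
\label{Rbound}
\|U^{\frac12}RU^{\frac12}\|\lesssim[W].
\end{equation}

By assumption, $v:=|x|^{\nu-\lambda}u$ and $f:=|x|^{d/2-\lambda}g$ belong to $L^2(\mathcal C)$. By (\ref{conj}), $L_\lambda v=U^{1/2}f$ as distributions, and hence in $H^{-2}(\mathcal C)$. Therefore $v=GU^{1/2}f$. Since $U^{1/2}v=|x|^{d/2-\lambda}W^{1/2}u$, it remains to show that
\begin{equation}
\label{goal}
\|U^{\frac12}GU^{\frac12}\|\lesssim[W].
\end{equation}

This bounded operator is the strong limit of its compressions to the sets $\{1/n\leq U\leq n\}$, and compression preserves (\ref{hyp}) and (\ref{Rbound}). So we may assume that $U$ and $1/U$ are bounded on $\Sigma:=\{U>0\}$. The pointwise bound of Lemma \ref{split} and (\ref{hyp}) give
\begin{equation*}
\|U^{\frac p2}T_jU^{\frac p2}\|\lesssim2^{-j\nu}\varepsilon^{2-2p}[W]^p.
\end{equation*}
Apply (\ref{HK}) in $L^2(\Sigma)$ with $T=\mathbf 1_\Sigma T_j\mathbf 1_\Sigma$, $A_1=U^{-p/2}$, $A_2=U^{p/2}$ and $\gamma=1/p$. Since $p-1-\nu=-\frac12$, we obtain
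\begin{equation*}
\|U^{\frac12}T_jU^{\frac12}\|\lesssim\bigl(2^j\varepsilon^2\bigr)^{1-\frac1p}\bigl(2^{-j\nu}\varepsilon^{2-2p}\bigr)^{\frac1p}[W]=2^{-\frac{j}{d-1}}[W].
\end{equation*}
Summing over $j$ and adding (\ref{Rbound}) proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{mainthm2}]
Set $\beta:=\frac12(2C_0)^{-p}$. Let $V\in\mathcal F^d_{\beta,\loc}$, and let $u\in Y_V^{\weak}$ satisfy (\ref{diffineq}). Given $x_*\in\Omega$, put
\begin{equation*}
B:=B(x_*,4\rho),\qquad W:=\mathbf 1_B\max(|V|,1).
\end{equation*}
By (\ref{trace}), $[W]^p\leq[\mathbf 1_BV]^p+[\mathbf 1_B]^p$, and $[\mathbf 1_B]^p\lesssim\rho^{d-1}$ by Young's inequality. Taking for $K$ in the definition of $\mathcal F^d_{\beta,\loc}$ a closed ball centred at $x_*$, we can therefore fix $\rho>0$ so that $\bar B\subset\Omega$ and $C_0[W]\leq\frac12$.

We claim that if $u$ vanishes to infinite order at some $x_0\in B(x_*,\rho)$, then $u=0$ on $B(x_*,\rho)$. Since $x_*$ is arbitrary, it follows that the set of zeros of infinite order is both open and closed in $\Omega$, which proves the theorems. To prove the claim, translate so that $x_0=0$. Then $B(x_*,\rho)\subset B(0,2\rho)$ and $B(0,3\rho)\subset B$.

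\vspace*{1mm}

1) \textit{We have $u\in H^1_{\loc}(B)$.} By (\ref{diffineq}), $-\Delta u=W^{1/2}g$ in $B$, where $|g|\leq|V|^{1/2}|u|\in L^2(B)$. By (\ref{form}), $W^{1/2}g$ defines a bounded functional on $H^1_0(B)$, so it equals $-\Delta u_0$ for some $u_0\in H^1_0(B)$. The difference $u-u_0$ is smooth by Weyl's lemma.

\vspace*{1mm}

2) \textit{The function $W^{1/2}u$ vanishes to infinite order at $0$.} Let $\zeta\in C_0^\infty(B)$ be real. By 1) and (\ref{form}) we may test the equation $-\Delta u=W^{1/2}g$ against $\zeta^2\bar u$. Using (\ref{form}) and $[W]\leq\frac12$, we get
\begin{equation*}
2\|W^{\frac12}\zeta u\|^2\leq\|\nabla(\zeta u)\|^2=\|u\nabla\zeta\|^2+\operatorname{Re}\int\zeta^2\bar u\,W^{\frac12}g\,dx\leq\|u\nabla\zeta\|^2+\|W^{\frac12}\zeta u\|^2.
\end{equation*}
With the usual choice of $\zeta$, this gives $\int_{B(0,r)}W|u|^2\lesssim r^{-2}\int_{B(0,2r)}|u|^2$ for $r<\rho$.

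\vspace*{1mm}

3) \textit{We have $u=0$ on $B(0,2\rho)$.} Let $\eta\in C_0^\infty(B(0,3\rho))$ equal $1$ on $B(0,2\rho)$. The function $E:=2\nabla\eta\cdot\nabla u+u\Delta\eta$ lies in $L^2$ by 1), and vanishes on $B(0,2\rho)$. Since $W\geq1$ on $B$,
\begin{equation*}
-\Delta(\eta u)=W^{\frac12}\tilde g,\qquad|\tilde g|\leq W^{\frac12}|\eta u|+|E|.
\end{equation*}
Both $u$ and $W^{1/2}u$ vanish to infinite order at $0$. Summing over dyadic annuli, we see that $\||x|^{-\lambda-1}\eta u\|$ and $J:=\||x|^{-\lambda}W^{1/2}\eta u\|$ are finite. Proposition \ref{carleman} now gives $J\leq\frac12J+\frac12(2\rho)^{-\lambda}\|E\|$, and so
\begin{equation*}
\bigl\|\mathbf 1_{B(0,2\rho)}\,(2\rho/|x|)^{\lambda}\,u\bigr\|\leq(2\rho)^\lambda J\leq\|E\|.
\end{equation*}
The claim follows on letting $\lambda\to\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{split}}
\label{lemsect}
Fix once and for all $\kappa\in C_0^\infty(-1,1)$ with $\kappa\geq0$ and $\int\kappa=1$.

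\vspace*{1mm}

1) \textit{The operator $R$.} Let $R$ have symbol $m-m_0$, where $m$ is given by (\ref{symbol}) and
\begin{equation*}
m_0(a,\xi):=\frac{\varepsilon\,e^{-\varepsilon(a-\lambda)}\,\hat\kappa(\varepsilon\xi)}{2(a-\lambda-i\xi)}.
\end{equation*}
In the variables $\alpha=\varepsilon a$, $\sigma=\varepsilon\xi$,
\begin{equation*}
m-m_0=\frac{\varepsilon^2}{\alpha-1-i\sigma}\left(\frac{1}{\alpha+1+i\sigma}-\frac{e^{1-\alpha}\hat\kappa(\sigma)}{2}\right).
\end{equation*}
The function in parentheses is smooth in the half-plane $\alpha\geq0$, vanishes at $(\alpha,\sigma)=(1,0)$, and is $O\bigl((\alpha+|\sigma|)^{-1}\bigr)$ at infinity. Hence $|m-m_0|\lesssim\varepsilon^2(1+\alpha^2+\sigma^2)^{-1}\leq(a^2+\xi^2)^{-1}$.

\vspace*{1mm}

2) \textit{The operators $T_j$ and their norms.} Since $e^{2\pi i(a-\lambda)}=-1$, direct integration gives
\begin{equation*}
\frac{1}{a-\lambda-i\xi}=-i\int_0^{2\pi}e^{i(a-\lambda)\phi}\,\frac{e^{\phi\xi}}{1+e^{2\pi\xi}}\,d\phi.
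\end{equation*}
Recalling that $a=k+\nu$, we obtain
\begin{equation}
\label{repr}
m_0=\varepsilon\int_0^{2\pi}c(\phi)\,w^k\,\hat h_\phi(\xi)\,d\phi,\qquad w:=e^{-\varepsilon+i\phi},\qquad\hat h_\phi(\xi):=\frac{\hat\kappa(\varepsilon\xi)\,e^{\phi\xi}}{1+e^{2\pi\xi}},
\end{equation}
where $c(\phi):=-\frac i2e^{(\varepsilon-i\phi)(\lambda-\nu)}$. Put $s:=\varepsilon+|\sin\phi|$. Let $T_j$ be the multiplier obtained by restricting the integral in (\ref{repr}) to
\begin{equation*}
\Phi_j:=\{\phi\in(0,2\pi):\ 2^j\varepsilon\leq s<2^{j+1}\varepsilon\},\qquad j\geq0.
\end{equation*}
These sets partition $(0,2\pi)$, only finitely many are nonempty, and $|\Phi_j|\lesssim2^j\varepsilon$. As $|c|\leq2$, $|w|\leq1$ and $|\hat h_\phi|\leq1$, we have $\|T_j\|\lesssim2^j\varepsilon^2$.

\vspace*{1mm}

3) \textit{The functions $h_\phi$.} We show that
\begin{equation}
\label{hbound}
|h_\phi(t)|\lesssim\frac{1}{\varepsilon+D(t,\phi)}.
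\end{equation}
First, $|h_\phi|\leq\int|\hat\kappa(\varepsilon\xi)|\,d\xi\lesssim1/\varepsilon$. Second, Euler's integral $\int_{\mathbb R}\frac{e^{zy}}{1+e^y}\,dy=\frac{\pi}{\sin\pi z}$, $0<\operatorname{Re}z<1$, gives
\begin{equation*}
\frac{1}{2\pi}\int_{\mathbb R}\frac{e^{it\xi}e^{\phi\xi}}{1+e^{2\pi\xi}}\,d\xi=\frac{1}{4\pi\sin\frac{\phi+it}{2}}.
\end{equation*}
This function of $t$ has modulus $(2\pi D(t,\phi))^{-1}$, and $h_\phi$ is its convolution with $\varepsilon^{-1}\kappa(\cdot/\varepsilon)$. So $|h_\phi(t)|\leq1/D(t_1,\phi)$ for some $t_1$ with $|t_1-t|\leq\varepsilon$. The two bounds give $(\varepsilon+D(t_1,\phi))|h_\phi(t)|\lesssim1$. Finally, $|\partial_tD|\leq\cosh\frac t2\leq1+D$, so that $|\partial_t\log(\varepsilon+D)|\leq1/\varepsilon$. Hence $\varepsilon+D(t,\phi)\leq e\,(\varepsilon+D(t_1,\phi))$, and (\ref{hbound}) follows.

\vspace*{1mm}

4) \textit{The kernel of $T_j$.} By (\ref{poisson}) and (\ref{repr}),
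\begin{equation}
\label{kernel}
T_j(t,\theta)=\varepsilon\int_{\Phi_j}c(\phi)\,P_w(\theta)\,h_\phi(t)\,d\phi.
\end{equation}
Fubini's theorem applies here because, for fixed $\varepsilon$ and uniformly in $\phi$, $P_w$ is bounded and $h_\phi$ has an integrable majorant by (\ref{hbound}).

Let $\delta_1\leq\delta_2$ be the two numbers $\varepsilon+|\sin\frac{\phi\pm\theta}{2}|$. The identity $|1-re^{i\psi}|^2=(1-r)^2+4r\sin^2\frac\psi2$, applied to the three factors in (\ref{poisson}), gives
\begin{equation}
\label{Pbound}
|P_w(\theta)|\lesssim s\,(\delta_1\delta_2)^{-\frac d2}.
\end{equation}
Since $|\sin(\psi+\psi')|\leq|\sin\psi|+|\sin\psi'|$, we have
\begin{equation*}
s\leq2\delta_2,\qquad s\leq\varepsilon+D(t,\phi),\qquad D(t,\theta)\leq D(t,\phi)+2\delta_2,
\end{equation*}
and therefore
\begin{equation*}
\frac{D(t,\theta)}{\varepsilon+D(t,\phi)}\leq1+\frac{2\delta_2}{s}\leq\frac{4\delta_2}{s}.
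\end{equation*}
Combining this with (\ref{hbound}) and (\ref{Pbound}), we get
\begin{equation*}
D(t,\theta)\,|P_w(\theta)h_\phi(t)|\lesssim\delta_2^{-\nu}\delta_1^{-\frac d2}\lesssim s^{-\nu}\delta_1^{-\frac d2}.
\end{equation*}
Now $s\geq2^j\varepsilon$ on $\Phi_j$, and
\begin{equation*}
\int_0^{2\pi}\delta_1^{-\frac d2}\,d\phi\lesssim\int_0^\infty(\varepsilon+\psi)^{-\frac d2}\,d\psi\lesssim\varepsilon^{-\nu}.
\end{equation*}
So (\ref{kernel}) yields $D(t,\theta)|T_j(t,\theta)|\lesssim\varepsilon\,(2^j\varepsilon)^{-\nu}\varepsilon^{-\nu}=2^{-j\nu}\varepsilon^{3-d}$. \qed

\end{document}
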